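\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\newcommand{\dd}{\mathrm d}
\newcommand{\g}{\mathfrak g}
\newcommand{\fO}{\mathfrak O}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fK}{\mathfrak K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\F}{\mathbb F}
\newcommand{\sL}{\mathsf L}
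\newcommand{\sP}{\mathsf P}
\newcommand{\sW}{\mathsf W}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{Lagrangian Multiforms for Non-Isospectral Lax Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lagrangian multiform that Sleigh, Nijhoff and Caudrelier attached to the Zakharov--Mikhailov equations is extended to every rational Lax multiplet with a variable spectral parameter. The poles may move, may have any order and may be shared between Lax matrices. The multiform is built from an integrating factor for the motion of the spectral parameter. It yields the zero-curvature equations and is closed on their solutions. It involves finitely many fields when the integrating factor is rational; otherwise it is a variational principle for the whole auxiliary problem. For the generic Burtsev--Zakharov--Mikhailov systems we prove that rationality is also necessary: a non-trivial Lagrangian, of any order and with any finite number of potentials, exists if and only if there is a rational integrating factor. As examples we treat the systems on spaces of rational maps, which include the Ernst equation, and a system for which no such Lagrangian exists.
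\end{abstract}

\section{Introduction}

Many integrable field theories have both a Lax pair and an action, and one would like to obtain the second from the first. Zakharov and Mikhailov (ZM) did this for Lax matrices that are rational in a constant spectral parameter \cite{ZM}. Such a pair belongs to a multidimensionally consistent family, and the variational object suited to the whole family is a Lagrangian multiform \cite{LN}. Sleigh, Nijhoff and Caudrelier \cite{SNC} proved that the ZM Lagrangians of a Lax triplet with distinct, constant, simple poles are the components of such a multiform. Caudrelier, Stoppato and Vicedo \cite{CSV} extended this to poles of higher order and to whole hierarchies of rational and trigonometric type, and an elliptic case is treated in \cite{NZZ}.

All of these Lax representations are isospectral. Burtsev, Zakharov and Mikhailov (BZM) showed that the spectral parameter can itself be allowed to move \cite{BZM}. Their scheme contains the Ernst equation and its multidimensionally consistent generalisations, due to Kokotov and Korotkin \cite{KK}. Here the ZM construction fails at its first step, because the eigenvalues of the residues are no longer conserved. Non-isospectral Lax pairs are mentioned as a further direction in \cite{SNC}, and a multiform for one scalar equation of this kind appears in \cite{LN}. The closest general results come from four-dimensional Chern--Simons theory: Cole and Weck \cite{CW} and Komatsu, Sakamoto, Wallberg and Yamazaki \cite{KSWY} start from a spacetime-dependent meromorphic 1-form and produce actions in two independent variables. To our knowledge there has been no multiform for the BZM scheme, and no criterion for a given BZM system to be Lagrangian.

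We provide both. Theorem \ref{thm:main} gives a closed multiform for every rational Lax multiplet, isospectral or not, and reduces to the multiform of \cite{SNC} in the case treated there. It depends on an integrating factor, which always exists near the poles, and it has finitely many fields when that factor is rational. One would like finitely many fields to suffice in all cases. Theorem \ref{thm:sharp} and Proposition \ref{prop:ex} show that they do not, and that for the generic BZM systems rationality is the exact condition.

Several ideas are borrowed. The integrating factor plays the role of the twist function in \cite{CY,CW,KSWY}. Our formula is modelled on the reduction of the Chern--Simons action to its defects \cite{CY,CSV0,LV}, and on the double-zero mechanism of \cite{SNC2}. The proof of necessity uses formal symplectic operators \cite{MSY}, rational pseudodifferential operators \cite{DSK} and an accessibility argument from control theory \cite{AMP}.

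\section{Multiforms and Non-Isospectral Lax Equations}

\subsection{Lagrangian 2-Forms and Their Symplectic Currents}

Everything below is holomorphic and local: $\xi=(\xi_1,\dots,\xi_n)$, with $n\ge3$, ranges over a small polydisc $M$ about a generic point. We write $D_i$ for the total derivatives and $\dd=\sum_i\dd\xi_i\wedge D_i$. The \textbf{multiform Euler--Lagrange (EL) equations} of a 2-form $\sL=\sum_{i<j}\mathscr L_{(ij)}\dd\xi_i\wedge\dd\xi_j$ are
\begin{equation}
\delta\dd\sL=0\quad\text{for all variations of the fields}.
\end{equation}
They express stationarity of the action on every surface \cite{SV,SNC}. The \textbf{closure relation} requires $\dd\sL=0$ on their solutions.

A total derivative, or a 2-form quadratic in a given set of equations, meets both conditions on the solutions of those equations. The following standard invariant detects such cases. By the algebraic Poincar\'e lemma \cite{And}, a closed form of degree less than $n$ that is linear in an arbitrary variation and its derivatives is $\dd$ of a form of the same kind. Hence $\delta\sL=\dd\Theta(\delta)$ on solutions, where $\Theta$ is unique up to an exact term. On commuting variations tangent to the solutions, the \textbf{symplectic current}
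\begin{equation}
\Omega(\delta_1,\delta_2)=\delta_1\Theta(\delta_2)-\delta_2\Theta(\delta_1)
\end{equation}
is a closed 1-form. We call $\sL$ \textbf{trivial} if $\Omega=\dd\beta$, where $\beta$ is a local expression in the fields and the two variations. The two cases just mentioned are trivial.

\subsection{Lax Multiplets with Moving Poles}

Let $\g$ be $\mathfrak{gl}_N$ or $\mathfrak{sl}_N$, with group $G$. We consider the auxiliary problem
\begin{equation}\label{eq:lax}
\cD_i\Psi=A_i\Psi,\qquad \cD_i=D_i+f_i(\xi,\lambda)\partial_\lambda,\qquad[\cD_i,\cD_j]=0 .
\end{equation}
The scalar functions $f_i$ are given, the $\g$-valued functions $A_i$ are the unknowns, and all are rational in $\lambda$. The isospectral case is $f_i=0$. With $\cD=\sum\dd\xi_i\wedge\cD_i$ and $A=\sum A_i\dd\xi_i$, the compatibility condition is
\begin{equation}\label{eq:zc}
F:=\cD A-A\wedge A=0 .
\end{equation}

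We may assume that $f_i$ and $A_i$ vanish at $\lambda=\infty$. Indeed, near a regular point choose $w$ with $\cD w=0$ and $\partial_\lambda w\neq0$. A $\xi$-dependent M\"obius transformation achieves $1/\lambda=w+O(w^3)$, and the flat connection $A|_{\lambda=\infty}$ can then be gauged away.

Let $a_p(\xi)$, $p\in S$, be finitely many distinct points containing the poles of all the $f_i$ and $A_i$. Put $z_p=\lambda-a_p$, and let $\Delta$ be a union of small disjoint closed discs, one about each $a_p$. An \textbf{integrating factor} is a solution of
\begin{equation}\label{eq:rho}
D_i\rho+\partial_\lambda(f_i\rho)=0,\qquad i=1,\dots,n,
\end{equation}
which on the disc about $a_p$ equals $z_p^{r_p}$, $r_p\in\mathbb Z$, times a nowhere vanishing holomorphic function. We call $\rho$ \textbf{rational} if it is the restriction to $\Delta$ of one rational function of $\lambda$. For each bound on the degree this is an analytic condition on $\xi$, so it either holds for all $\xi$ or fails on a dense set.

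\begin{lemma}\label{lem:rho}
\begin{enumerate}
\item[(i)] Integrating factors exist, and some of them are not rational.
\item[(ii)] For any integrating factor, $\cD z_p=-\kappa_p/\rho+O(z_p)$, where $\kappa_p$ is a 1-form on $M$ and $\kappa_p=0$ if $r_p<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r\ge0$ be the highest order of the poles of the $f_i$ at $a_p$. The form $z_p^r(\dd\lambda-\sum f_i\dd\xi_i)$ is holomorphic and integrable, and it does not vanish at a generic point of $\lambda=a_p$. By the Frobenius theorem it is a non-vanishing multiple of the differential of a function $w_p(\xi,\lambda)$. Then $\cD w_p=0$, and $h(w_p)\partial_\lambda w_p$ solves \eqref{eq:rho} for every $h$. The choices $h=1,e^{w},e^{\sqrt2w}$ cannot all give rational functions, since the logarithmic derivative of a rational function has integer residues. This proves (i).

In the coordinates $(\xi,z_p)$, equation \eqref{eq:rho} reads $\partial_{z_p}(\rho\,\cD z_p)=-\dd\rho=O(z_p^{r_p})$. Integration gives (ii), the constant being absorbed in the error term when $r_p<0$.
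\end{proof}

We call $a_p$ a \textbf{branch point} if some $f_i$ has a pole there. Then $r_p>0$, and $\kappa_p\ne0$ at a generic point of $M$. At the other points $\cD$ preserves $\g[[z_p]]$.

Let $\cH$ be the space of $\g$-valued functions of $\lambda$ that are holomorphic on the closure of the exterior of $\Delta$ and vanish at infinity. We work with tuples $X=((X_p)_{p\in S},X_\infty)$, where $X_p\in\g((z_p))$ and $X_\infty\in\cH$. Let $\fO$ be the subalgebra of tuples with all $X_p\in\g[[z_p]]$. Let $\fR$ be the subalgebra of rational functions that vanish at infinity and have poles only at the $a_p$, embedded diagonally. By partial fractions, every tuple splits uniquely as $X=X_-+X_+$ with $X_-\in\fR$ and $X_+\in\fO$.

For tuples of matrices, and for forms with values in them, put
\begin{equation}
\br{X}=\sum_{p\in S}\res_{a_p}\rho\tr X_p\,\dd\lambda-\frac1{2\pi i}\oint_{\partial\Delta}\rho\tr X_\infty\,\dd\lambda .
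\end{equation}
This vanishes on products of elements of $\fR$, by the residue theorem. Equation \eqref{eq:rho} gives $\dd\br X=\br{\cD X}$. The radical of the form $\br{XY}$ on $\fO$ is the ideal
\begin{equation}
\fK=\bigoplus_p z_p^{\max(0,-r_p)}\g[[z_p]]\oplus\cH_\rho,\qquad
\cH_\rho=\{X\in\cH:\ \rho X|_{\partial\Delta}\text{ extends to an element of }\cH\}.
\end{equation}
If $\cH_\rho$ contains some $X\neq0$, then $\rho$ extends meromorphically to the whole sphere. So $\cH_\rho=0$ where $\rho$ is not rational, while $\cH_\rho$ has finite codimension in $\cH$ when $\rho$ is rational.

Let $\cN$ be the space of 1-forms
\begin{equation}
E'+\sum_{p\ \mathrm{branch}}\rho^{-1}X_p\,\kappa_p,\qquad X_p\in\g[[z_p]],
\end{equation}
in which $E'$ is $\fK$-valued. Let $\cN'$ be the larger space in which $E'$ is $\fO$-valued. Since $\kappa_p\wedge\kappa_p=0$, every $E\in\cN$ satisfies
\begin{equation}\label{eq:N}
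\br{E\wedge\cN'}=0,\qquad\br{E\,\fO}=0,\qquad\br{E^2\,\fO}=0,\qquad\br{E^3}=0 .
\end{equation}

\subsection{A Multiform for the Lax Multiplet}

In place of the Jordan normal forms of ZM we fix, for each $p$, any $\g((z_p))$-valued 1-form $\bar A_p$ with $\cD\bar A_p=\bar A_p\wedge\bar A_p$. We put $\bar A=((\bar A_p),0)$. These normal forms are not varied.

The fields are $\phi=((\phi_p),\Psi)$. Here $\phi_p\in G[[z_p]]$, and $\Psi$ is a $G$-valued function that is holomorphic on the closed exterior of $\Delta$, with $\Psi(\infty)=1$. Put
\begin{equation}
j=\phi^{-1}\cD\phi,\qquad B=\phi(j+\bar A)\phi^{-1},\qquad\text{so that}\quad\cD B=B\wedge B .
\end{equation}

For a branch point $a_p$, let $V_p\subset\fR$ consist of the functions whose only pole is at $a_p$ and has order at most $r_p$. For $Y\in V_p$, let $\hat Y\in\fO$ be $Y$ with its $p$-component replaced by zero. Then $Y-\hat Y$ is orthogonal to $\fO$, and
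\[
\br{\hat Y\hat Y'}=-\res_{a_q}\rho\tr(YY')\,\dd\lambda\qquad(Y\in V_p,\ Y'\in V_q).
\]
This pairing is zero for $p\ne q$ and non-degenerate for $p=q$. There is therefore an orthogonal decomposition $\fO=\fO_0\oplus\bigoplus_p\hat V_p$, with $\fK\subset\fO_0$. Accordingly we write
\begin{equation}
B_+=C_0+\sum_p\hat C_p ,
\end{equation}
where $C_p$ is $V_p$-valued. Sums involving $V_p$ run over the branch points.

Let $T_p$ be a projection of the cotangent space of $M$ onto the line spanned by $\kappa_p$. Let $T_0\dd\xi_i=c_i\dd\xi_i$, with distinct constants $c_i$. We define the Lax matrices in terms of the fields by
\begin{equation}\label{eq:A}
A=B_-+\sum_pT_pC_p ,
\end{equation}
and the first-order Lagrangian 2-form by
\begin{equation}\label{eq:L}
\sL=\tfrac12\Big(\br{A\wedge B}+\br{\bar A\wedge j}+\br{T_0C_0\wedge C_0}+\sW\Big),\qquad\dd\sW=\tfrac13\br{j^3+\bar A^3}.
\end{equation}

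As usual, the Wess--Zumino term $\sW$ is defined locally in the fields. Near a field $\phi^0$ write $\phi=\phi^0e^Y$, and let $j_t$ correspond to $\phi^0e^{tY}$. One may take $\sW=\sW^0+\int_0^1\br{Yj_t^2}\,\dd t$, where $\sW^0$ is a primitive of the closed, field-independent form $\frac13\br{j_0^3+\bar A^3}$.

\begin{theorem}\label{thm:main}
For any commuting operators \eqref{eq:lax}, any normal forms $\bar A_p$ and any integrating factor $\rho$, the following hold.
\begin{enumerate}
\item[(i)] The multiform EL equations of \eqref{eq:L} are equivalent to
\begin{equation}\label{eq:EL}
\cD A=A\wedge A,\qquad A-B\in\cN ,
\end{equation}
and $\dd\sL=0$ on their solutions.
\item[(ii)] Every $\fR$-valued solution of \eqref{eq:zc} that is $G[[z_p]]$-gauge equivalent to $\bar A_p$ at each $a_p$, modulo $\cN$, arises locally from a solution of these equations.
\item[(iii)] If $\rho$ is rational, then $\sL$ involves only finitely many Taylor coefficients of $\phi$, and its symplectic current is, up to an exact term,
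\begin{equation}\label{eq:Om}
\Omega(\delta_1,\delta_2)=\tfrac12\br{\delta_1\phi\,\phi^{-1}\,\delta_2A-\delta_2\phi\,\phi^{-1}\,\delta_1A}.
\end{equation}
\end{enumerate}
\end{theorem}

Since the $\bar A_p$ are arbitrary, (ii) covers every solution of \eqref{eq:zc}. The second equation in \eqref{eq:EL} is automatic at each $a_p$ with $r_p\ge0$. On the exterior of $\Delta$ it is the auxiliary problem modulo $\cH_\rho$.

\begin{proof}
Put $E=A-B$, $X=\delta\phi\,\phi^{-1}\in\fO$ and $\nabla=\cD-[B,\cdot\,]$. Then $\delta B=\nabla X$ and $F=\nabla E-E^2$. In Appendix \ref{ap:A} we verify the off-shell identities
\begin{align}
2\,\dd\sL&=-\br{E\wedge F}-\tfrac13\br{E^3}+\dd\br{T_0C_0\wedge C_0},\label{eq:dL}\\
\delta\dd\sL&=\dd\sP,\qquad\sP:=\tfrac12\br{E\wedge(\delta A+\delta B)}+\tfrac12\delta\br{T_0C_0\wedge C_0}.\label{eq:P}
\end{align}
By \eqref{eq:A},
\[
E=\sum_pT_p(C_p-\hat C_p)+\sum_p(T_p-1)\hat C_p-C_0 .
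\]
Hence $E$ and $\delta E$ always lie in $\cN'$. Moreover $E\in\cN$ if and only if
\begin{equation}\label{eq:C}
\kappa_p\wedge C_p=0\ \text{ for all branch points},\qquad C_0\text{ is $\fK$-valued}.
\end{equation}
When this holds, \eqref{eq:N} and $\delta A+\delta B=\delta E+2\nabla X$ give
\begin{equation}\label{eq:PF}
\sP=\br{E\wedge\nabla X}=\br{X\nabla E}-\dd\br{EX}=\br{XF}.
\end{equation}
So \eqref{eq:EL} implies $\delta\dd\sL=0$. By \eqref{eq:dL} it also implies $\dd\sL=0$.

Conversely, suppose that $\dd\sP=0$ for all $X$. Fix a point of $M$ and an affine function $\ell$ vanishing there, and put $\alpha=\dd\ell$. Take $X=\frac12\ell^2Y$, where $Y=Y_0+\sum\hat Y_p\in\fO$. Then
\[
\delta B=\ell\,\alpha\,Y+O(\ell^2),\qquad\delta A=\ell\sum_pT_p\alpha\;Y_p+O(\ell^2).
\]
Since $\br{EY_p}=-\br{B_+Y_p}=-\br{\hat C_p\hat Y_p}$, at the chosen point we have
\[
0=2\,\dd\sP=\sum_p\alpha\wedge T_p\alpha\wedge\br{\hat Y_p\hat C_p}+\alpha\wedge T_0\alpha\wedge\br{Y_0C_0}.
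\]
The $Y_p$ and $Y_0$ are independent, so each term vanishes for all $\alpha$.

For generic $\alpha$, the form $T_p\alpha$ is a non-zero multiple of $\kappa_p$. As $n\ge3$, we get $\kappa_p\wedge\br{\hat Y_p\hat C_p}=0$, and so $\kappa_p\wedge C_p=0$. Taking $\alpha=\dd\xi_i+\dd\xi_k$ gives $\dd\xi_i\wedge\dd\xi_k\wedge\br{Y_0C_0}=0$ for all $i\ne k$. Hence $\br{Y_0C_0}=0$, and \eqref{eq:C} holds.

Now use \eqref{eq:PF} with $X=\ell Y$. This gives $\alpha\wedge\br{YF}=0$ for all $\alpha$, so $F$ is orthogonal to $\fO$. It is also orthogonal to $\fR$, and hence to every $\g((z_p))$. Thus $F=0$, which proves (i).

For (ii), let $A'$ be such a solution and let $\phi_p$ be the gauge transformations. Solve $\cD\Psi=A'\Psi$ on the exterior of $\Delta$, with $\Psi=1$ at one point of $M$. Then $A'-B\in\cN$. The linear map $B\mapsto A$ in \eqref{eq:A} is the identity on $\fR$-valued forms. It vanishes on $\cN$, because an element of $\cN$ has $B_-=\sum Y_p\kappa_p$ with $Y_p\in V_p$, and $C_p=-Y_p\kappa_p$. Hence $A=A'$, and \eqref{eq:EL} holds.

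If $\rho$ is rational, the contour integral is a sum of residues at the exterior poles of $\rho$ and at infinity. Every term of $\sL$ is then built from finitely many residues, and so involves finitely many Taylor coefficients. Formula \eqref{eq:Om} is derived in Appendix \ref{ap:A}.
\end{proof}

\begin{remark}
Take $f_i=0$ and $\rho=1$. Then $\fK=\fO$, the field $\Psi$ drops out and $A=(\phi\bar A\phi^{-1})_-$. Up to a field-independent term,
\[
\sL=\br{\bar A\wedge j}+\tfrac12\br{A\wedge\phi\bar A\phi^{-1}},
\]
which has the shape found in \cite{CSV}. Split $S$ into sets $S_i$, and take $\bar A_p=\bar U_p(\xi_i)\,\dd\xi_i/z_p$ for $p\in S_i$. With $U_p=\phi_p\bar U_p\phi_p^{-1}$ and $\phi_p$ evaluated at $a_p$, we find
\[
\mathscr L_{(ik)}=\tr\Big\{\sum_{p\in S_i}\phi_p^{-1}(D_k\phi_p)\bar U_p-\sum_{q\in S_k}\phi_q^{-1}(D_i\phi_q)\bar U_q-\sum_{p\in S_i}\sum_{q\in S_k}\frac{U_pU_q}{a_p-a_q}\Big\}.
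\]
For constant $a_p$ this is the multiform of \cite{SNC}. The same formula is valid when $a_p$ depends on $\xi_i$.
\end{remark}

\begin{remark}
The current \eqref{eq:Om} is of the type introduced by Krichever and Phong \cite{KP}. A connection of this kind was anticipated in \cite{SNC}.
\end{remark}

\subsection{A Variational Principle for the Lax Pair}

In \cite{SNC} the auxiliary problem of a Lax pair is obtained at one value of $\lambda$, by adding a ghost variable and afterwards setting its Lax matrix to zero. Theorem \ref{thm:main} gives it for all $\lambda$ outside $\Delta$, and the ghost Lax matrix vanishes identically.

Given a Lax pair in $\xi_1,\xi_2$, add a variable $\xi_3$ with $f_3=0$. Take the $a_p$, the $\bar A_p$ and $\rho$ independent of $\xi_3$, with no $\dd\xi_3$ term in $\bar A_p$. By Lemma \ref{lem:rho} and its proof, we may choose $\rho$ non-rational and without poles.

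\begin{theorem}
With these choices, the multiform EL equations of \eqref{eq:L} consist of the auxiliary problem $\cD_1\Psi=A_1\Psi$, $\cD_2\Psi=A_2\Psi$ on the exterior of $\Delta$, its compatibility condition, and the statement that $\Psi$, $A_1$ and $A_2$ do not depend on $\xi_3$.
\end{theorem}

\begin{proof}
The component $B_3$ lies in $\fO$ and no $\kappa_p$ contains $\dd\xi_3$, so $A_3=0$. Since $\cH_\rho=0$ for a dense set of $\xi$, the equations \eqref{eq:EL} become $F=0$ and $\cD\Psi=A\Psi$.
\end{proof}

\section{The Burtsev--Zakharov--Mikhailov Systems}

\subsection{The Equations and Their Multiform}

We now take simple poles, with $S$ the disjoint union of sets $S_1,\dots,S_n$:
\begin{equation}
f_i=\sum_{p\in S_i}v_pe_p,\qquad A_i=\sum_{p\in S_i}U_pe_p,\qquad e_p=\frac1{\lambda-a_p}.
\end{equation}
Let a prime denote $\partial_\lambda$. The $\cD_i$ commute exactly when
\begin{equation}\label{eq:GT}
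D_ja_p=f_j(a_p),\qquad D_jv_p=2v_pf_j'(a_p)\qquad(p\notin S_j).
\end{equation}
These are equations of Gibbons--Tsarev type \cite{BZM,GT}. For a given solution of \eqref{eq:GT}, the compatibility condition \eqref{eq:zc} is
\begin{equation}\label{eq:BZM}
D_jU_p=f_j'(a_p)U_p+v_pA_j'(a_p)+[A_j(a_p),U_p]\qquad(p\notin S_j).
\end{equation}

Setting all $v_p=0$ returns the ZM system. From here on we consider the generic case: \emph{all $v_p$ are non-zero, $S_1$ and $S_2$ are non-empty, and $\g=\mathfrak{sl}_N$ with $N\ge2$.} An empty $S_i$ corresponds to a ghost variable, so Lax pairs are included.

By Lemma \ref{lem:rho}, $r_p=1$, and $\kappa_p$ is proportional to $\dd\xi_i$ for $p\in S_i$. Take $\bar A=0$ and $T_p\dd\xi_k=\delta_{ik}\dd\xi_i$. The components $B_p$ then lie in $\cN$, so the $\phi_p$ drop out of $\sL$. Define
\[
\omega_p=\frac1{2\pi i\,\rho'(a_p)}\oint_{\partial\Delta}\rho\,e_p\,\cD\Psi\,\Psi^{-1}\,\dd\lambda .
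\]
For $p\in S_i$, the matrix $U_p$ is the $\dd\xi_i$ component of $\omega_p$, and
\begin{equation}\label{eq:LBZM}
\sL_\rho=\tfrac12\sum_i\sum_{p\in S_i}\rho'(a_p)\tr(\omega_p\wedge U_p\,\dd\xi_i)+\tfrac12\br{T_0C_0\wedge C_0}+\tfrac12\sW .
\end{equation}
The multiform EL equations are \eqref{eq:BZM}, together with $\cD\Psi\,\Psi^{-1}\equiv A$ modulo $\cH_\rho$.

For an example, let $w=\lambda+\sum_{k=1}^{d-1}m_k/(\lambda-b_k)$. Let $a_1,\dots,a_{2d-2}$ be its critical points, and use the critical values $\xi_i=w(a_i)$ as coordinates. Then
\[
f_i=-\frac{D_iw}{w'}=-\frac{e_i}{w''(a_i)},
\]
and \eqref{eq:BZM} is the genus zero system of \cite{KK}. For $d=2$ it is the Ernst equation, to which we add a ghost variable. The integrating factor $\rho=w'$ is rational, and the fields of $\sL_\rho$ are $\Psi(b_k)$ and $\Psi'(b_k)$. Both $\fO/\fK$ and $\bigoplus V_p$ have dimension $(2d-2)\dim\g$, so the $T_0$ term in \eqref{eq:LBZM} vanishes.

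\subsection{When Finitely Many Fields Suffice}

The fields of a Lagrangian are often potentials for the $U_p$, so a proof of non-existence has to allow for them. An \textbf{extension} of \eqref{eq:BZM} is a compatible system obtained by adjoining finitely many unknowns $y=(y^1,\dots,y^\nu)$, $\nu\ge0$, with equations
\[
D_iy=g_i(\xi,y,U,DU,\dots).
\]
The $g_i$ are arbitrary holomorphic functions of finitely many arguments. The extension is \textbf{irreducible} if, on every open set, the only functions of $\xi,y,U,DU,\dots$ killed by all the $D_i$ are the constants. One reaches this case by fixing the values of any constants of motion.

A \textbf{Lagrangian of the extension} is a 2-form, of any finite order, whose fields are such functions and whose multiform EL equations hold on all solutions of the extension. We require neither the closure relation nor the converse implication.

\begin{theorem}\label{thm:sharp}
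Some irreducible extension of \eqref{eq:BZM} has a non-trivial Lagrangian if and only if there is a rational integrating factor. More precisely:
\begin{enumerate}
\item[(i)] If $\rho$ is rational, the multiform EL equations of $\sL_\rho$ form an irreducible extension, and $\sL_\rho$ is non-trivial.
\item[(ii)] For any non-trivial Lagrangian of any irreducible extension, there is a unique rational integrating factor $\rho$ such that, on a common irreducible extension, its symplectic current differs from that of $\sL_\rho$ by an exact form.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{ap:B}. The necessity part uses only the conservation of $\Omega$, so it applies equally to ordinary Lagrangians in two independent variables.

\subsection{A System with No Such Lagrangian}

Let $S_1=\{1\}$ and $S_2=\{2\}$, with the other $S_i$ empty. Then \eqref{eq:GT} is a Goursat problem, with $a_1,v_1$ freely prescribed on $\xi_2=0$ and $a_2,v_2$ on $\xi_1=0$.

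\begin{proposition}\label{prop:ex}
Prescribe $a_1=\Gamma(1+\xi_1)$ and $v_1=1$ on $\xi_2=0$, and $a_2=0$ and $v_2=1$ on $\xi_1=0$. On a small polydisc about the origin, there is no rational integrating factor near any point. Hence no irreducible extension of \eqref{eq:BZM} has a non-trivial Lagrangian.
\end{proposition}

\begin{proof}
Suppose that $\rho$ is a rational integrating factor near some point. The ratio $\rho/w_1'$ is killed by $\cD$, so $\rho=h(w_1)w_1'$ near $a_1$. The value $w_1(\xi,a_1)$ depends only on $\xi_1$, since $\cD w_1=0$. The germ of $h(w_1)w_1'$ at $a_1$ is therefore defined for $\xi_1$ in an open set and for all $\xi_2$ in the polydisc. Rationality is an analytic condition, so it persists to $\xi_2=0$.

On that line write $a=a_1$, and factorise $\rho=c\,(\lambda-a)^{n_0}\prod_{k\ge1}(\lambda-b_k)^{n_k}$ at a generic $\xi_1$. Divide \eqref{eq:rho}, for $i=1$, by $\rho$. The polar parts give $n_0=1$ and
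\[
D_1b_k=\frac1{b_k-a},\qquad D_1a=-\sum_{k\ge1}\frac{n_k}{b_k-a}.
\]
The finitely generated field $\mathbb C(a,b_1,b_2,\dots)$ is thus closed under $D_1$. So $a$ satisfies an algebraic differential equation. This contradicts H\"older's theorem \cite{Hol} that the Gamma function satisfies none.
\end{proof}

The argument shows that failure is typical. With $v_1=1$ on $\xi_2=0$, the data $a_1(\xi_1,0)$ that admit a rational integrating factor lie in countably many finite-dimensional families.

\section{Conclusion}

The multiform structure of the ZM equations survives when the spectral parameter moves, with no restriction on the orders or coincidences of the poles. What can be lost is a description by finitely many fields. For the generic BZM systems this happens exactly when there is no rational integrating factor, and otherwise the multiforms $\sL_\rho$ account for all symplectic currents.

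Our results are local, and the motion of the poles is prescribed rather than varied. We have proved the necessity of a rational integrating factor only for simple poles with all $v_p\neq0$. The corresponding classification for higher-order poles remains open.

\appendix

\section{Identities Used in the Proof of Theorem \ref{thm:main}}\label{ap:A}

We omit wedge signs and use the graded cyclicity of the trace. Since $\cD j=-j^2$ and $\cD\bar A=\bar A^2$,
\begin{equation}\label{eq:a1}
\dd\big(\br{\bar Aj}+\sW\big)=\br{\bar A^2j}+\br{\bar Aj^2}+\tfrac13\br{j^3+\bar A^3}=\tfrac13\br{B^3}.
\end{equation}
The forms $A$ and $F$ are $\fR$-valued, so $\br{A^3}=\br{FA}=0$. Therefore
\[
\dd\br{AB}=\br{FB}+\br{A^2B}-\br{AB^2}=-\br{EF}-\tfrac13\br{E^3}-\tfrac13\br{B^3}.
\]
Adding the two identities gives \eqref{eq:dL}.

Next, $\br{A\,\delta A}=0$ and $\cD\delta B=\delta B\,B+B\,\delta B$. Hence
\[
\delta\br{AB}=\br{E(\delta A+\delta B)}+\br{B\,\delta B},\qquad\dd\br{B\,\delta B}=-\br{B^2\delta B}=-\tfrac13\delta\br{B^3}.
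\]
Together with \eqref{eq:a1}, this gives \eqref{eq:P}.

Finally, let $\rho$ be rational. By \eqref{eq:P} and the algebraic Poincar\'e lemma, $\delta\sL-\sP=\dd\Theta$ identically. By \eqref{eq:PF}, $\sP$ vanishes on solutions for every variation, so this $\Theta$ defines the current. For arbitrary commuting variations,
\[
\dd\Omega(\delta_1,\delta_2)=\delta_2\sP(\delta_1)-\delta_1\sP(\delta_2)=\br{\delta_1B\,\delta_2B}=\tfrac12\dd\br{X_1\,\delta_2B-X_2\,\delta_1B},
\]
where we used $\delta_kB=\nabla X_k$ and $\nabla^2=0$. So $\Omega$ equals $\frac12\br{X_1\delta_2B-X_2\delta_1B}$ up to an exact term. On solutions $\delta B-\delta A$ is orthogonal to $\fO$, and \eqref{eq:Om} follows.

\section{Proof of Theorem \ref{thm:sharp}}\label{ap:B}

We attach to each current a pseudodifferential operator, called its symbol. We show that the possible symbols are indexed by local solutions of \eqref{eq:rho}. We then show that a finite number of potentials forces that solution to be rational.

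In this appendix $\nabla_i=\cD_i-\ad A_i$. For $p\in S_1$, we take $w_p$ from the proof of Lemma \ref{lem:rho} and put $\tau_p=w_p(\xi,a_p)$. Then $w_p'(a_p)=0$ and $w_p''(a_p)\neq0$. The equation $\cD w_p=0$ shows that $\tau_p$ depends only on $\xi_1$, with $D_1\tau_p=-v_pw_p''(a_p)\ne0$.

\subsection{Coordinates and Torsion}

Introduce series $\phi_p=\sum_k\phi_{p,k}z_p^k\in G[[z_p]]$, and put $U_p=v_p\phi_{p,1}\phi_{p,0}^{-1}$. Define the total derivatives of the coefficients by $\cD_i\phi_p=A_i\phi_p$; the poles on the two sides cancel. Then $F_{ij}\phi_p=[D_i,D_j]\phi_p$ is regular at $a_p$, for every $p$. Hence $F=0$ and the $D_i$ commute.

For $p\in S_i$, the function $U_p^{(m)}=D_i^mU_p$ is a non-zero multiple of $\phi_{p,2m+1}\phi_{p,0}^{-1}$, plus terms involving only $\phi_{q,k}$ with $q\in S_i$ and $k\le2m$. So the $U_p^{(m)}$ are independent. Together with $\xi$ and $y$, they are coordinates on the jet space of an extension.

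Let $\F$ be the field of meromorphic germs in finitely many of these coordinates. Let $\cC$ be the $\F$-span of the components of the $\delta U_p^{(m)}$ and $\delta y$. Define $\hat\F\supset\F$ and $\hat\cC\supset\cC$ in the same way, after replacing the coordinates $U_p^{(m)}$ with $p\notin S_2$ by the coefficients of $\phi_p$.

An element is \emph{$D_i$-torsion} if it lies in a finite-dimensional $D_i$-stable subspace. The ring of differential operators $\F[D_i]$ is Euclidean, so its finitely generated torsion-free modules are free. On the tensor square of a free module, $D_i$ raises the total order by exactly one. Therefore
\begin{equation}\label{eq:tf}
\text{the tensor square over $\F$ of a module without $D_i$-torsion has no $D_i$-torsion.}
\end{equation}

\begin{lemma}\label{lem:tor}
\begin{enumerate}
\item[(i)] The $D_2$-torsion of $\hat\cC$ has dimension at most $\nu$.
\item[(ii)] If the extension is irreducible, then $\cC$ has no $D_1$-torsion and no $D_2$-torsion.
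\item[(iii)] Let $I\in\hat\F$ satisfy $D_2I=0$, and let $p\in S_1$. Then $I$ is invariant under $\delta\phi_p=\phi_p\gamma(w_p)$, for every $\g$-valued polynomial $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) It suffices to show that a torsion form not involving $\delta y$ is zero. Such a form cannot involve any $\delta U_q^{(m)}$ with $q\in S_2$, since $D_2$ would raise its order without bound. It is therefore $\mu(\chi)$, where $\chi=(\delta\phi_p\,\phi_p^{-1})_{p\notin S_2}$ and $\mu$ is a linear form on
\[
\mathfrak d=\bigoplus_{p\notin S_2}\g[[z_p]]/z_p^k\g[[z_p]]
\]
for some $k$, with coefficients in $\hat\F$. The same is true of all its $D_2$-derivatives. By \eqref{eq:GT} the operator $\nabla_2$ acts on $\mathfrak d$-valued functions, and $\nabla_2\chi=\sum_{q\in S_2}e_q\,\delta U_q$. By induction, $\mu$ annihilates the span $Z$ of all $\nabla_2^b(e_q\g)$ with $b\ge0$ and $q\in S_2$.

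Take the reduced row echelon basis of $Z$. Its entries are functions of $\xi$ and of the $U_q^{(m)}$ with $q\in S_2$. As $Z$ is $\nabla_2$-stable, the $D_2$-derivatives of these entries are polynomials in the entries and the $U_q$, with coefficients depending on $\xi$. If some $U_q^{(m)}$ occurred in the entries, with $m$ maximal, then differentiation would produce $U_q^{(m+1)}$, which is impossible. So $Z$ depends only on $\xi$.

Stability of $Z$ for all values of $U_q$ now gives $[e_q\g,Z]\subset Z$. Since $[\g,\g]=\g$, the space $Z$ contains $e_q^b\g$ for all $b\ge1$. These span $\mathfrak d$, by Hermite interpolation in the variable $e_q$. Thus $\mu=0$.

(ii) By (i), the $D_2$-torsion $\mathcal T$ of $\cC$ is finite-dimensional. It is stable under every $D_i$, because the $D_i$ commute. The vertical differential induces an $\F[D_2]$-linear map $\mathcal T\to\Lambda^2(\cC/\mathcal T)$, which vanishes by \eqref{eq:tf}.

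Identify $\delta u$ with the contact form $\dd u-\sum_iD_iu\,\dd\xi_i$ on the jet space. The two facts just noted say that $\mathcal T$ is a Frobenius system, and it involves finitely many coordinates. Near a generic point it is therefore spanned by differentials of functions. A function whose differential is a contact form is killed by all the $D_i$. By irreducibility, $\mathcal T=0$. The indices $1$ and $2$ may be exchanged.

(iii) This variation commutes with the $D_i$, and it fixes $\F$ because $w_p'(a_p)=0$. It sends $I$ to a linear combination of derivatives of $\gamma$ at $\tau_p$. Suppose that this combination is non-zero, of order $k$. Then $D_1^lI$ is sent to one of order $k+l$. The forms $\delta D_1^lI$, $l\ge0$, are then independent and killed by $D_2$, contradicting (i).
\end{proof}

\subsection{The Symbol of a Current}

From now on the extension is irreducible and $D=D_1$. Fix a basis $Y_a$ of $\g$. Write $\delta A_1=\sum_\alpha u_\alpha\theta^\alpha$, where the $u_\alpha$ are the functions $e_pY_a$ with $p\in S_1$, and $\theta$ is the column of components of the corresponding $\delta U_p$.

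By \eqref{eq:BZM} and the equations for $y$, the quotient $\cC/\F[D]\theta$ is $D$-torsion. So each $\eta\in\cC$ satisfies a relation $\cR\eta=\cQ\theta$, with $0\ne\cR\in\F[D]$ and $\cQ$ a row of differential operators. Putting $\sigma(\eta)=\cR^{-1}\cQ$ defines an $\F[D]$-linear map from $\cC$ to rows over the skew field $\F((D^{-1}))$. If a column $\eta$ satisfies $D\eta=K\eta+\cQ\theta$ for a matrix $K$ over $\F$, then $\sigma(\eta)=(D-K)^{-1}\cQ$.

For $j\ne1$ put $\cM_j=\sigma(D_j\theta)$. By \eqref{eq:BZM}, $\sigma(\delta U_q)$ has negative order for $q\notin S_1$, and so
\begin{equation}\label{eq:M}
\cM_j=M_j+O(D^{-1}),\qquad M_j=\diag_{p\in S_1}\big(f_j'(a_p)+\ad A_j(a_p)\big).
\end{equation}
Applying $D_j$ to $\cR\eta=\cQ\theta$ gives $\sigma(D_j\eta)=D_j\sigma(\eta)+\sigma(\eta)\cM_j$. Here $D_j$ acts on the coefficients of an operator.

Define the \emph{symbol} of $\eta\otimes\eta'$ to be the square matrix $\sigma(\eta)^*\sigma(\eta')$, where $*$ is the formal adjoint. Extend this to 2-forms by $\eta\wedge\eta'=\eta\otimes\eta'-\eta'\otimes\eta$. The symbol vanishes on the image of $D$.

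For a closed current $\Omega=\sum\Omega_i\dd\xi_i$, let $\cJ$ be the symbol of $\Omega_1$. The equations $D_j\Omega_1=D_1\Omega_j$ give
\begin{equation}\label{eq:J}
D_j\cJ+\cM_j^*\cJ+\cJ\cM_j=0\qquad(j\neq1).
\end{equation}
The entries of $\cJ$ lie in the skew field of fractions of $\F[D]$.

\begin{lemma}\label{lem:zero}
$\Omega$ is exact if and only if $\cJ=0$.
\end{lemma}

\begin{proof}
Exactness clearly implies $\cJ=0$. Conversely, by Lemma \ref{lem:tor}(ii), the forms occurring in $\Omega_1$ generate, together with $\theta$, a free $\F[D]$-module. Its basis $\eta$ has as many elements as $\theta$, and $\sigma(\eta)$ is invertible.

Integration by parts reduces the tensor $\Omega_1$, modulo the image of $D$, to $\sum_{a,b}\eta^a\otimes\cQ_{ab}\eta^b$ for a matrix differential operator $\cQ$. Then $\cJ=\sigma(\eta)^*\cQ\,\sigma(\eta)$. If $\cJ=0$, then $\cQ=0$, and after antisymmetrising $\Omega_1=D\beta$. It follows that $D(\Omega_j-D_j\beta)=0$, so $\Omega_j=D_j\beta$ by \eqref{eq:tf}.
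\end{proof}

\subsection{The Solutions of the Symbol Equation}

For $p\in S_1$ let $\rho_p=h_p(w_p)w_p'$, where $h_p$ is any holomorphic germ. The pairing
\[
(u,u')=\sum_{p\in S_1}\res_{a_p}\rho_p\tr(uu')\,\dd\lambda\qquad(u,u'\in\fR)
\]
satisfies $D_j(u,u')=(\nabla_ju,u')+(u,\nabla_ju')$ for all $j$. Define
\begin{equation}
\cJ^\rho(u,u')=\sum_{b\ge0}(-1)^b(u,\nabla_1^bu')\,D^{-b-1},\qquad\cJ^\rho=\big(\cJ^\rho(u_\alpha,u_\beta)\big)_{\alpha,\beta}.
\end{equation}
The coefficient of $D^{-1}$ in $\cJ^\rho$ is block diagonal. Its $p$th block is $h_p(\tau_p)w_p''(a_p)$ times the trace form.

\begin{lemma}\label{lem:class}
The solutions of \eqref{eq:J} are exactly the operators $\cJ^\rho$.
\end{lemma}

\begin{proof}
Consider the formal series
\[
\vartheta=\sum_\alpha\sum_{b\ge0}(-1)^b(\nabla_1^bu_\alpha)\,D^{-b-1}\theta^\alpha .
\]
It satisfies $\nabla_1\vartheta=\delta A_1$. The operator $\nabla_1$ is injective on such series, as it raises the order in $D$. It commutes with $\nabla_j$, and $\nabla_j\delta A_1=\nabla_1\delta A_j$. Hence $\nabla_j\vartheta=\delta A_j$, where $\delta A_j$ is expanded by means of $\sigma$. Pairing the $\fR$ factors, we obtain
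\[
D_j(\delta A_1\otimes\vartheta)-D_1(\delta A_j\otimes\vartheta)=(\delta A_1\otimes\delta A_j)-(\delta A_j\otimes\delta A_1)=0 .
\]
Each term on the right vanishes, because $\rho_p(a_p)=0$ and $\delta A_j$ is regular at $a_p$ for $p\in S_1$. The orders in these infinite sums tend to $-\infty$, so we may take symbols. The symbol of $(\delta A_1\otimes\vartheta)$ is $\cJ^\rho$, which therefore solves \eqref{eq:J}.

Let $\cJ^0$ be the invertible solution with all $h_p=1$, and let $\cJ\ne0$ be any solution. Then
\[
\cQ=(\cJ^0)^{-1}\cJ=Q_0D^m+Q_1D^{m-1}+\cdots,\qquad Q_0\neq0,
\]
satisfies $D_j\cQ=[\cM_j,\cQ]$. If $M'$ is the coefficient of $D^{-1}$ in $\cM_2$, this gives
\begin{equation}\label{eq:Q}
D_jQ_0=[M_j,Q_0],\qquad D_2Q_1=[M_2,Q_1]+[M',Q_0]-m\,Q_0\,DM_2 .
\end{equation}

Put $R_p=\sqrt{v_p}\,\Ad\phi_{p,0}$ and $R=\diag_{p\in S_1}R_p$. By \eqref{eq:GT} and \eqref{eq:M}, $D_2R=M_2R$. So $D_2(R^{-1}Q_0R)=0$. The variation in Lemma \ref{lem:tor}(iii) acts by $\delta R_p=R_p\ad\gamma(\tau_p)$. Hence $R^{-1}Q_0R$ commutes with the adjoint action of $\g$ on each block separately. By Schur's lemma, $Q_0=\diag(\epsilon_p)$ with scalars $\epsilon_p\in\F$.

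Now \eqref{eq:Q} gives $D_j\epsilon_p=0$ for $j\neq1$. By Lemma \ref{lem:tor}(ii), $\delta\epsilon_p=0$. So $\epsilon_p$ is a function of $\xi_1$ alone, and we can write $\epsilon_p=h_p(\tau_p)$.

The diagonal blocks of $[M',Q_0]$ vanish. The second equation in \eqref{eq:Q} therefore shows that
\[
I=R_p^{-1}(Q_1)_{pp}R_p+m\,\epsilon_pR_p^{-1}DR_p
\]
satisfies $D_2I=0$. Its variation is
\[
[I,\ad\gamma(\tau_p)]+m\,\epsilon_p\,(D\tau_p)\ad\frac{\dd\gamma}{\dd w}(\tau_p).
\]
By Lemma \ref{lem:tor}(iii) this vanishes for all $\gamma$, so $m\epsilon_p=0$ for every $p$. Thus $m=0$.

We have shown that every non-zero solution has order exactly $-1$, and has the same leading term as some $\cJ^\rho$. The difference $\cJ-\cJ^\rho$ is a solution of lower order, so it vanishes.
\end{proof}

\begin{lemma}\label{lem:rat}
If the entries of $\cJ^\rho$ lie in the skew field of fractions of $\F[D]$, then the $\rho_p$, $p\in S_1$, are restrictions of a single rational function of $\lambda$.
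\end{lemma}

\begin{proof}
Choose $Y^0,Y^\pm\in\g$ with $[Y^0,Y^\pm]=\pm2Y^\pm$ and $\tr(Y^+Y^-)=1$. Let $u=e_qY^+$ and $u'=e_{q'}Y^-$, with $q,q'\in S_1$. By hypothesis there is an operator $\cR=\sum_{a\le k}\pi_aD^a\neq0$ such that $\cR\,\cJ^\rho(u,u')$ is a differential operator. Invariance of the pairing gives
\[
D\circ\cJ^\rho(u,u')=(u,u')+\cJ^\rho(\nabla_1u,u').
\]
Hence $\sum_a\pi_a(\nabla_1^au,\nabla_1^bu')=0$ for all $b\ge0$. So every minor of size $k+1$ of the matrix $(\nabla_1^au,\nabla_1^bu')$, with $0\le a\le k$ and $b\ge0$, is zero.

These minors are polynomials in the $U_p^{(m)}$, $p\in S_1$, with coefficients depending on $\xi$. We may therefore substitute $U_p=tY^0$ and $U_p^{(m)}=0$ for $m\geq1$. Put $s=\sum_{p\in S_1}e_p$. Up to lower powers of $t$, we then have $\nabla_1^au=(-2ts)^au$ and $\nabla_1^bu'=(2ts)^bu'$. The top coefficients in $t$ of the minors show that the first $k+1$ rows of the Hankel matrix $(\mu_{a+b})$ are dependent, where
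\[
\mu_l=\sum_{p\in S_1}\res_{a_p}\rho_p\,e_qe_{q'}s^l\,\dd\lambda .
\]
So the sequence $\mu_l$ satisfies a linear recurrence.

Fix $q'$ and put $\psi_q=e_qe_{q'}/s'$. The map $\lambda\mapsto s$ has degree $|S_1|$. Near $s=\infty$ it has local inverses $\lambda_p(s)$ with $\lambda_p(\infty)=a_p$. Up to sign, the $\mu_l$ are the coefficients of the negative powers of $s$ in the Laurent series
\begin{equation}\label{eq:trace}
\sum_{p\in S_1}(\rho_p\psi_q)(\lambda_p(s)).
\end{equation}
This series is therefore rational in $s$, for every $q\in S_1$.

The matrix $\psi_q(\lambda_p(s))$ is invertible, since $e_q(\lambda_p(s))/s\to\delta_{pq}$ as $s\to\infty$. So the $\psi_q$ are a basis of the field of rational functions of $\lambda$ over the field of rational functions of $s$. The trace form of this field extension is non-degenerate. Hence there is a rational function $\rho$ for which the trace of $\rho\psi_q$ equals \eqref{eq:trace}, for every $q$. Inverting the same matrix gives $\rho_p=\rho$ for all $p\in S_1$.
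\end{proof}

\subsection{End of the Proof}

(i) Let $\rho$ be rational. The fields of $\sL_\rho$ are the Taylor coefficients of $\Psi$ that survive modulo $\cH_\rho$. By Theorem \ref{thm:main}, its multiform EL equations form an extension with these coefficients as potentials.

The proof of Lemma \ref{lem:tor}(i) applies unchanged when $\cH/\cH_\rho$ is added to $\mathfrak d$ and $X=\delta\Psi\,\Psi^{-1}$ is added to $\chi$. It shows that this extension has no $D_2$-torsion at all. If a function $c$ is killed by all the $D_i$, then $\delta c$ is torsion, hence zero, and $c$ is constant. So the extension is irreducible.

Since $\nabla_1X=\delta A_1$, the expansion of $X$ by $\sigma$ is $\vartheta$ modulo $\cH_\rho$. For functions with poles only at the $a_p$, $p\in S_1$, the contour term of $\br{uu'}$ equals $-(u,u')$. By \eqref{eq:Om}, the symbol of the current is therefore $\frac12(\cJ^\rho-(\cJ^\rho)^*)$. This has the same leading term as $\cJ^\rho$, so it equals $\cJ^\rho$ by Lemma \ref{lem:class}. It is non-zero, so $\sL_\rho$ is non-trivial.

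(ii) Take a non-trivial Lagrangian of an irreducible extension. By Lemmas \ref{lem:zero} and \ref{lem:class}, the symbol of its current is some $\cJ^\rho\neq0$. By Lemma \ref{lem:rat}, $\rho$ is a non-zero rational function. It satisfies \eqref{eq:rho} near the points $a_p$ with $p\in S_1$, and hence identically. So it is a rational integrating factor near a generic point of $M$.

Now adjoin the potentials of $\sL_\rho$. If the result is reducible, fix the value of a constant of motion and eliminate one potential. This is possible near a generic point, because a non-zero torsion form involves $\delta y$. After finitely many steps we reach a common irreducible extension.

The formula $\sigma(\eta)=(D-K)^{-1}\cQ$ involves no division by functions, so symbols are compatible with pulling back to this extension. Both currents therefore have symbol $\cJ^\rho$ there, and their difference is exact by Lemma \ref{lem:zero}. The leading term of $\cJ^\rho$ determines the $h_p$, so $\rho$ is unique. \qed

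\end{document}
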